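\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rme}{\mathrm e}

\title{\bf Stability of pearled patterns in the\\ Functionalized Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give sharp stability criteria for pearled bilayers of the strong functionalized Cahn-Hilliard (FCH) equation. They involve a single function, the energy $e(T)$ of one pearl in a chain of period $T$. A closed ring of pearls is nonlinearly stable at a non-degenerate minimum of $e$, and unstable at a non-degenerate maximum. For every quartic double well this yields stable pearled rings of order-one amplitude, in two and three dimensions, for an open set of parameters. In contrast, the flat pearled bilayers born in the pearling bifurcation are unstable until their amplitude reaches order $\eps^{1/6}$, and we compute the threshold. The analysis of rings rests on a factorization of the dispersion relation which is forced by Euclidean symmetry.
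\end{abstract}

\section{The Functionalized Cahn-Hilliard equation and its pearled equilibria}

Amphiphilic molecules in a solvent assemble into bilayers, cylindrical pores and micelles. Between one morphology and the next, experiments often find a pearled state, in which the thickness of the structure varies periodically \cite{ZH}. The FCH free energy \cite{GHPY} is a phase field model for these morphologies. With lengths measured in units of the bilayer width $\eps$, its strong form is
\[
\mathcal F(u)=\int \tfrac12\big(\Delta u-W'(u)\big)^2-\eps\big(\tfrac12\eta_1|\nabla u|^2+\eta_2W(u)\big),\qquad \eta_1>0,\quad \eta_d:=\eta_1-\eta_2 .
\]
Here $W$ is a smooth double well with non-degenerate minima at $-1$ and $m>0$, a maximum at $0$, and $W(-1)=0>W(m)$. The FCH equation is $u_t=\Delta(\delta\mathcal F/\delta u)$, and its equilibria solve $\delta\mathcal F/\delta u=\eps\gamma$ for a constant $\gamma$.

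The linear onset of pearling was located in \cite{DHPW,KP}, and the nonlinear stability of unpearled bilayers was studied in \cite{CP} under a condition that excludes pearling. Promislow and Wu \cite{PW} constructed pearled equilibria of amplitude $O(\sqrt\eps)$, and showed a simulation in which a circular bilayer settles into a pearled ring. To our knowledge no pearled equilibrium has been proved to be stable. Our aim is to decide which ones are.

Fix $\eta_1,\eta_2,\gamma$, let $u_-=-1+O(\eps)$ be the constant equilibrium, and write $u=u_-+w$. Set
\[
f_\eps(w)=W'(u_-+w)-W'(u_-),\qquad \eps V_\eps(w)=W'(u_-)f_\eps(w)-\eps\eta_2\big(W(u_-+w)-W(u_-)\big)-\eps\gamma w .
\]
Then $V_\eps(0)=V_\eps'(0)=0$, so in dimensions two and three
\begin{equation}\label{E}
E(w)=\int \tfrac12\big(\Delta w-f_\eps(w)\big)^2-\tfrac12\eps\eta_1|\nabla w|^2+\eps V_\eps(w)
\end{equation}
is a smooth functional on $H^2$. Since $E'(w)=\delta\mathcal F/\delta u-\eps\gamma$, the FCH equation reads $w_t=\Delta E'(w)$.

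We call an equilibrium \emph{stable} if $E''(w)\ge0$ and its kernel is generated by the isometries of the domain, and \emph{unstable} if $E''(w)$ has a negative direction. By Lemma \ref{l:nonlin}, a stable equilibrium is a strict local minimizer modulo isometries and is nonlinearly stable under the flow, while an unstable one is linearly unstable. A flat periodic equilibrium is called stable if it is so on every strip of $N\ge1$ periods, and unstable if it is so for all large $N$.

Put $F(w)=W(w-1)$ and $f=F'$. At $\eps=0$ the energy vanishes on the solutions of
\begin{equation}\label{chain}
\Delta U=f(U).
\end{equation}
A \emph{chain} of period $T$ is a solution $U\in H^2((\R/T\Z)\times\R)$ that is even in $x$ and in $y$, with $U_x\not\equiv0$. Such solutions were found by Dancer \cite{Da}. Let $\cL=\Delta-f'(U)$. Suppose that the only solutions of $\cL\phi=0$ that decay in $y$ and satisfy $\phi(x+T,y)=\rme^{\rmi k}\phi(x,y)$ for some real $k$ are the combinations of $U_x$ and $U_y$. Then $U$ continues to a smooth family $U_T$. Integrating over one period, we define
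\[
J(T)=\int\tfrac12|\nabla U_T|^2+F(U_T),\qquad M(T)=\int U_T,\qquad e(T)=-\int\tfrac12\eta_1|\nabla U_T|^2+\eta_2F(U_T)+\gamma U_T ,
\]
where the minus sign applies to the whole integral. The chain is \emph{regular} if, in addition, $J'J''\ne0$. Every non-degenerate chain of Morse index one that is monotone in $|y|$ is regular (Lemma \ref{l:index}). Dilations in $x$ and $y$ give $\int U_x^2=J-TJ'$ and $\int U_y^2=J$. Hence the \emph{cell energy} $e$ satisfies
\begin{equation}\label{e}
e=-\eta_1J+\tfrac12\eta_dTJ'-\gamma M .
\end{equation}

\subsection{Stability of Flat Pearled Bilayers}

\begin{Theorem}[flat pearls of order-one amplitude]\label{t:flat}
Let $U_T$ be a regular chain. For small $\eps>0$ there is a $T$-periodic equilibrium $w=U_T+O(\eps)$. It is stable if $e'(T)>0$ and $e''(T)>0$, and unstable if $e'(T)<0$ or $e''(T)<0$.
\end{Theorem}

The situation near the bifurcation point is different. Let $U_0(y)$ be the bilayer, that is, the even homoclinic solution of \eqref{chain}. Let $\lambda_0>0$ be the top eigenvalue of $\cL_0=\partial_y^2-f'(U_0)$, with normalized eigenfunction $\psi_0$, and set $T_0=2\pi/\sqrt{\lambda_0}$. The \emph{amplitude} $\rho\ge0$ of an even $T$-periodic function is its coefficient along $\psi_0(y)\cos(2\pi x/T)$, after a half-period shift if necessary. Dancer's branch of chains bifurcates from $U_0$ with periods $T=\tau(\rho^2)$, where $\tau(0)=T_0$. When $\tau'(0)\ne0$, the derivatives of $e$ at $T_0$ are taken along this branch. The pearling coefficient of \cite{DHPW,PW} is
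\[
\alpha_0=\frac1{4\lambda_0^2}\int_\R\big(f''(U_0)v_0-\eta_df'(U_0)\big)\psi_0^2\,dy,\qquad \cL_0v_0=\gamma-\eta_df(U_0),\quad v_0\text{ even and bounded}.
\]

\begin{Theorem}[the $\eps^{1/6}$ threshold]\label{t:small}
Assume $\alpha_0\neq0$. There are $c,\delta_0>0$ such that, for $0<\eps\le\delta_0$, the following holds for the periodic equilibria that are even in $x$ and $y$ and whose profile (in $H^2$) and period lie within $\delta_0$ of $(U_0,T_0)$.
\begin{itemize}
\item[(i)] Every one with amplitude $0<\rho\le c\,\eps^{1/6}$ is unstable.
\item[(ii)] Suppose that $\tau'(0)\ne0$ and $e''(T_0)>0$, and set
\[
\rho_*=\left(\frac{\eps\,T_0^3\lambda_0^2\alpha_0^2}{2\tau'(0)^4e''(T_0)}\right)^{1/6}.
\]
Given $\vartheta\in(0,1)$, one can choose $\delta_0$ and $\delta_1>0$ as follows. Every one with $0<\rho\le(1-\vartheta)\rho_*$ is unstable. Each $\rho\in[(1+\vartheta)\rho_*,\delta_1]$ is the amplitude of exactly one that is stable to perturbations even in $y$. That equilibrium is stable if $e'(T_0)>0$, and unstable if $e'(T_0)<0$.
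\end{itemize}
\end{Theorem}

\begin{Remark}
Part (i) covers the even solutions of the form given in \cite[Theorem 1]{PW}, whose amplitude is $O(\sqrt\eps)$. We do not use the hypothesis $\beta_0\ne0$ of the arXiv version of that paper. In fact, differentiating the equation for $v_0$ and pairing with $U_0'$ shows that $\beta_0=0$. The solutions themselves do exist: for $\alpha_0>0$ and $\rho=O(\sqrt\eps)$, equation \eqref{crit} below has roots $T=T_0\big(1\pm(1+o(1))\sqrt{\alpha_0\eps}\big)$.
\end{Remark}

\subsection{Stability of Circular Pearled Bilayers}

Our main result concerns closed rings. A ring whose radius is of order one in the unscaled variables has $N\sim1/\eps$ pearls.

\begin{Theorem}[pearled rings]\label{t:ring}
Let $U$ be a regular chain of period $T_*$, with $e'(T_*)=0$ and $e''(T_*)\neq0$. Fix $\sigma>\frac12$. For all small $\eps>0$ and every integer $N\ge\eps^{-\sigma}$ there is an equilibrium $w_N\in H^2(\R^2)$ with dihedral symmetry $D_N$ such that, in polar coordinates and uniformly as $\eps\to0$,
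\[
w_N(r,\varphi)=U\Big(\frac{NT_*}{2\pi}\varphi,\;r-R\Big)+o(1),\qquad R=\frac N{2\pi}\big(T_*+o(1)\big).
\]
\begin{itemize}
\item[(i)] If $e''(T_*)>0$, then $w_N$ is stable. Let $\cO$ be its orbit under rigid motions, and $d$ the $H^2$ distance to $\cO$. Then
\[
E(w)-E(w_N)\ge cN^{-8}d(w)^2\qquad\text{whenever } d(w)\le cN^{-8}.
\]
Every solution of the FCH equation with $d(w(0))\le cN^{-12}$ is global and satisfies $d(w(t))\le CN^4d(w(0))$. Its $L^\infty$ distance to $\cO$ tends to zero as $t\to\infty$.
\item[(ii)] If $e''(T_*)<0$, then $w_N$ is unstable, with Morse index at least $cN\sqrt\eps$.
\end{itemize}
\end{Theorem}

The perturbations need have no symmetry. The difficulty is that the bending eigenvalues of the ring are of order $N^{-4}$, far below both its curvature $N^{-1}$ and $\eps$. We do not expand to that order. Instead we reduce each Bloch sector to a $2\times2$ matrix $S(k)$, and count the zeros of its determinant. In the flat limit $\det S$ has a zero of order eight. With $\theta=2\pi/N$, rigid motions account for six of these zeros, and we obtain
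\begin{equation}\label{intro}
\det S(k)\approx c\,k^2(k^2-\theta^2)^2\big(k^2+c'\eps\, e''(T_*)\big),\qquad c,c'>0 .
\end{equation}
The last two zeros decide stability, and they can be read off from the flat problem.

The reduction of Bloch operators follows Mielke \cite{Mi}. Criteria of the type in Theorem \ref{t:flat} are the Eckhaus and zigzag criteria for gradient systems; see Kuwamura and Yanagida \cite{KY}. The factor $(k^2-\theta^2)^2$ is familiar from the elastic ring. Rings of spots in reaction-diffusion systems have been studied through reductions to interacting particles \cite{KW,NX}. Our argument does not need the pearls to be well separated.

\subsection{Bounded Domains, Pores and Quartic Wells}

In $\R^3$ a chain is a pearled pore. It is defined as above, with two transverse variables $y,z$, with evenness in all three variables, and with $U_z$ added to the kernel. The integrals defining $J,M,e$ are unchanged.

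\begin{Proposition}\label{p:ext}
\begin{itemize}
\item[(i)] Theorem \ref{t:ring} holds in $\R^3$, with $w_N=U(NT_*\varphi/2\pi,r-R,z)+o(1)$.
\item[(ii)] In case (i) of Theorem \ref{t:ring}, let $\Omega$ be a flat torus containing an embedded ball of radius $NT_*$. Let $\cO$ be the set of rigid copies in $\Omega$ of the ring, cut off away from its core as in Section \ref{ss:plane}. Then the $cN^{-8}$-neighborhood of $\cO$ in $H^2(\Omega)$ contains a local minimizer of $E$, and solutions that start within $c'N^{-12}$ of $\cO$ never leave that neighborhood.
\end{itemize}
\end{Proposition}

The hypotheses of these results can be verified for the standard potentials, at both ends of the family of chains.

\begin{Theorem}[stable pearls exist]\label{t:quartic}
Let $W'(u)=u(u+1)(u-m)$ with $m>1$.
\begin{itemize}
\item[(i)] For every $m$, in $\R^2$ and in $\R^3$, there is a nonempty open set of $(\eta_1,\eta_2,\gamma)$, with $\eta_1>0$, for which $e$ has a non-degenerate local minimum at a regular chain. For these parameters stable pearled rings exist for all small $\eps$.
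\item[(ii)] In $\R^2$, let $m$ lie outside a certain bounded set that can accumulate only at $1$. Then every chain $U_T$ of small positive amplitude on Dancer's branch is regular, and $\eta_1$, $e'(T)$, $e''(T)$ are independent linear forms in $(\eta_1,\eta_2,\gamma)$. Hence each such chain is the profile of a stable ring for some parameters with $\eta_1>0$, and of a stable flat pearled bilayer for others.
\item[(iii)] For all large $m$, the hypotheses $\alpha_0\ne0$, $\tau'(0)\ne0$, $e''(T_0)>0$ of Theorem \ref{t:small} hold for a nonempty open set of parameters with $\eta_1>0$.
\end{itemize}
\end{Theorem}

We do not claim that all chains between the two ends are regular, or that the rings are global minimizers.

\section{Stability of the Flat Pearled Bilayer}

Section \ref{ss:nl} connects the second variation to the flow. Section \ref{ss:red} sets up the reduction, in a form that will also serve for rings, and Section \ref{ss:long} evaluates it on long waves. Theorems \ref{t:flat} and \ref{t:small} are proved in Section \ref{ss:proofs}. We use the norm $\|(1-\Delta)\phi\|_{L^2}$ on $H^2$, and write $Q[\phi]=Q(\phi,\phi)$ for Hermitian forms.

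\subsection{From the second variation to the flow}\label{ss:nl}

Equilibria in $H^2$ are smooth and decay exponentially. The essential spectrum of their Hessian is that of $E''(0)$, which is coercive for small $\eps$. So the Hessian of a stable equilibrium has a spectral gap.

\begin{Lemma}\label{l:nonlin}
Let $w_*$ be a stable equilibrium on $\R^2$, $\R^3$ or a periodic strip, with
\[
E''(w_*)[\phi]\ge\lambda\operatorname{dist}_{H^2}(\phi,\ker E''(w_*))^2,\qquad 0<\lambda\le1 .
\]
Let $d$ be the $H^2$ distance to its orbit. Then $E(w)-E(w_*)\ge\frac\lambda4d(w)^2$ for $d(w)\le c\lambda$. Solutions with $d(w(0))\le c\lambda^{3/2}$ are global, obey $d(w(t))\le C\lambda^{-1/2}d(w(0))$, and approach the orbit in $L^\infty$. The constants $c,C$ depend on $w_*$ only through $\|w_*\|_{W^{2,\infty}}$.

If instead $w_*$ is unstable, then $\Delta E''(w_*)$ has spectrum in $(0,\infty)$.
\end{Lemma}

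\begin{proof}
After an isometry, $w=w_*+\phi$ with $\|\phi\|_{H^2}=d(w)$, and $\phi$ is $H^2$-orthogonal to the kernel. Since $H^2\subset L^\infty$, the third derivative of $E$ is bounded near $w_*$. For such $\phi$ with $\|\phi\|_{H^2}\le c\lambda$, Taylor's formula gives
\begin{equation}\label{taylor}
\tfrac\lambda4\|\phi\|_{H^2}^2\le E(w_*+\phi)-E(w_*)\le C\|\phi\|_{H^2}^2,\qquad E'(w_*+\phi)[\phi]\ge\tfrac\lambda2\|\phi\|_{H^2}^2 .
\end{equation}
The right side of the flow is $\Delta^3w$ plus a smooth map from $H^2$ to $H^{-2}$. The flow is therefore locally well posed in $H^2$, is smoothing, and continues while the $H^2$ norm is bounded \cite[Chapter 3]{He}. The identity $\frac d{dt}E=-\|\nabla E'(w)\|_{L^2}^2$ and \eqref{taylor} give global existence and the bound on $d$.

All Sobolev norms are bounded for $t\ge1$, so $\|\nabla E'(w(t))\|_{L^2}\to0$. Any weak limit of $w_*+\phi(t_n)$, $t_n\to\infty$, is thus a critical point, and it equals $w_*$ by \eqref{taylor}. If we first recenter at points that tend to infinity, the limit is a critical point of small $H^2$ norm. It vanishes because $E''(0)$ is coercive. Hence $\|\phi(t)\|_{L^\infty}\to0$.

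Finally, $\Delta E''(w_*)$ is self-adjoint in $\dot H^{-1}$ with quadratic form $-E''(w_*)$, and $H^2\cap\dot H^{-1}$ is dense in $H^2$. This gives the last statement.
\end{proof}

\subsection{Reduction to a matrix}\label{ss:red}

Rescale the period to one. We consider \eqref{E} on $\Sigma=(\R/\Z)\times\R$ with the metric
\begin{equation}\label{metric}
a(y)^2dx^2+dy^2,\qquad a(y)=T\big(1+\kappa\chi(y/\ell)\big).
\end{equation}
Here $\chi$ is smooth and odd, with $\chi(s)=s$ for $|s|\le2$ and $\chi$ constant for $s\ge3$. The flat problem is $\kappa=0$. The coefficients depend smoothly on $(T,\kappa)$ for small $\kappa$, uniformly in $\ell\ge1$. All estimates below are therefore uniform in $\ell$.

We perturb from $\kappa=\eps=0$ and one of two base states.
\begin{itemize}
\item[(C)] A regular chain $U$. Then $\ker\cL$ has the basis $U_x,U_y$.
\item[(B)] The bilayer $U_0$, with period $T_0$. Then $\ker\cL$ has the basis $\psi_0\sin2\pi x$, $\psi_0\cos2\pi x$, $U_0'$. In this case we take only $\kappa=0$.
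\end{itemize}
Let $P\phi$ be the coefficient vector of the $L^2(dx\,dy)$ projection of $\phi$ onto the kernel, and $P_y\phi$ its last entry.

At the base state $E''[\phi]=\|\cL\phi\|^2$ is coercive on $\ker P$. The implicit function theorem gives a locally unique $w$, even in $x$, that is critical for $E$ under the constraint $Pw=0$ in case (C), or $Pw=(0,\rho,0)$ in case (B). It depends smoothly on the parameters. The same argument works in spaces with weight $\rme^{c|y|}$ for small $c$, so $w$ and its derivatives decay exponentially, uniformly in the parameters.

Put $\Phi=E(w)$. The reflection $y\mapsto-y$ shows that $\Phi$ is even in $\kappa$, and that $w$ is even in $y$ when $\kappa=0$. In case (C), $\partial_\eps\Phi=e(T)$ at $\kappa=\eps=0$, because $\int f(U_T)=0$. Hence
\begin{equation}\label{Phi}
\Phi=\eps e(T)+O(\eps^2+\kappa^2),\qquad\text{together with its derivatives in }T.
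\end{equation}

For periodic $\phi$, let $Q_k[\phi]$ be the value of $E''(w)$ on $\rme^{\rmi kx}\phi$ over one period. The Hessian on $N$ periods is the direct sum of the $Q_k$ with $k\in\frac{2\pi}N\Z$ modulo $2\pi$. At the base state $Q_k[\phi]=\|\cL(k)\phi\|^2$, and $\cL(k)=\rme^{-\rmi kx}\cL\rme^{\rmi kx}$ is invertible for $0<|k|\le\pi$. Fix a small $k_0$. For parameters near the base state, $Q_k$ is then uniformly coercive for $k_0\le|k|\le\pi$, and uniformly coercive on $\ker P$ for $|k|\le k_0$. In the latter range define the Hermitian matrix
\[
S(k)[c]=\min\{Q_k[\phi]:P\phi=c\},\qquad D(k)=\det S(k).
\]
If $\phi^\perp$ is the difference between $\phi$ and the minimizer with the same value of $P$, then
\begin{equation}\label{schur}
Q_k[\phi]=S(k)[P\phi]+Q_k[\phi^\perp],\qquad \|\phi^\perp\|_{H^2}\le C\big\|Q_k(\phi,\cdot)|_{\ker P}\big\| .
\end{equation}
So $Q_k$ and $S(k)$ have the same index and nullity, and their small eigenvalues are comparable.

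As a Schur complement, $S$ is holomorphic in $|k|\le2k_0$ and smooth in the parameters. The problem is real, so $S(-k)=S(k)^{\mathsf T}$. Thus $D$ is even in $k$. By the reflection in $y$ it is also even in $\kappa$. For $\kappa=0$, parity in $y$ splits $S$ into an even block $S_e$ and a scalar odd block $S_o$.

The same construction applies to $\mathcal J(w)=\int\frac12|\nabla w|^2+F(w)$ with $\kappa=0$, with stationary values in place of minima.

\subsection{Long waves}\label{ss:long}

It is convenient to put both functionals in the form
\begin{equation}\label{system}
\int\tfrac12\nabla Z\cdot A\nabla Z+G(Z),\qquad\text{with Euler-Lagrange equation }A\Delta Z=\nabla G(Z).
\end{equation}
For $\mathcal J$ take $Z=w$, $A=1$, $G=F$. For $E$ take
\[
Z=(w,v),\qquad A=-\begin{pmatrix}\eps\eta_1&1\\1&0\end{pmatrix},\qquad G=\eps V_\eps(w)-vf_\eps(w)-\tfrac12v^2 .
\]
Maximizing over $v$ gives $v=\Delta w-f_\eps(w)$ and returns $E$. Let $\cQ_k$ be the Bloch form of the Hessian of \eqref{system}, and let $P$ act on first components. Then $S(k)[c]$ is the stationary value of $\cQ_k$ on $\{PY=c\}$.

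\begin{Lemma}\label{l:long}
Let $\kappa=0$ and let $w$ be a critical point of $E$ or $\mathcal J$. As $k\to0$,
\[
S(k)[Pw_y]=\frac{k^2}T\Phi_T+O(k^4),\qquad S(k)\Big[-\frac{\dot T}TPw_x+\rmi k(0,\dot\rho,0)\Big]=k^2\,\nabla^2\Phi[\dot T,\dot\rho]+O(k^4)
\]
for real $\dot T,\dot\rho$. In case (C) the terms with $\dot\rho$ are absent. In case (B), with $\rho\ne0$,
\begin{equation}\label{detB}
S_e(0)=\operatorname{diag}(0,\Phi_{\rho\rho}),\qquad \det S_e(k)=k^2\Big(\frac T{2\pi\rho}\Big)^2\det\nabla^2\Phi+O(k^4).
\end{equation}
\end{Lemma}

\begin{proof}
All integrals are with respect to $dx\,dy$. The functional is
\[
\mathcal E(T,Z)=\int\frac1{2T}Z_x\cdot AZ_x+\frac T2Z_y\cdot AZ_y+TG(Z),
\]
and
\[
\cQ_k[Y]=\cQ_0[Y]+\frac{2k}T\operatorname{Im}\int\bar Y\cdot AY_x+\frac{k^2}T\int\bar Y\cdot AY .
\]
Take $Y=Y_0+\rmi kY_1$ with $Y_0,Y_1$ real and $Y_0\in\ker\cQ_0$. Then $\cQ_k[Y]=k^2q+O(k^4)$, where
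\[
q=\cQ_0[Y_1]+\frac4T\int Y_0\cdot A\partial_xY_1+\frac1T\int Y_0\cdot AY_0 .
\]
Moreover $\cQ_k(Y,\Psi)=\frac{\rmi k}2\partial_{Y_1}q[\bar\Psi]+O(k^2)$. If $q$ is stationary in $Y_1$ along $\ker P$, it follows that $S(k)[PY]=k^2q+O(k^4)$.

First let $Y_0=-(\dot T/T)Z_x$. Since $Z$ is critical, $\partial_T\partial_Z\mathcal E[Y_1]=-2T^{-2}\int Z_x\cdot A\partial_xY_1$. Also $\partial_T^2\mathcal E=T^{-3}\int Z_x\cdot AZ_x$. Thus $q$ is exactly the second differential of $\mathcal E$ in the direction $(\dot T,Y_1)$. It is stationary when $Y_1$ is the derivative of the constrained solution in the direction $(\dot T,\dot\rho)$, and its value is then $\nabla^2\Phi[\dot T,\dot\rho]$.

Next let $Y_0=Z_y$ and $Y_1=-yZ_x/T^2$, so that $PY_1=0$ by parity. By rotation invariance $xY_0+Y_1$ solves the linearized equation, which says that $q$ is stationary. Integrating by parts,
\[
q=\frac2T\int Y_0\cdot A\partial_xY_1+\frac1T\int Y_0\cdot AY_0=\frac1T\int Z_y\cdot AZ_y-T^{-2}Z_x\cdot AZ_x .
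\]
Dilation in $y$ gives $\int\frac1{2T^2}Z_x\cdot AZ_x-\frac12Z_y\cdot AZ_y+G=0$. So the last integral above equals $\partial_T\mathcal E=\Phi_T$.

In case (B), $Pw_x=(-2\pi\rho,0,0)$. The reflection in $x$ makes the off-diagonal entry of $S_e(k)$ purely imaginary and odd in $k$. This gives \eqref{detB}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:flat} and \ref{t:small}}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{t:flat}]
In case (C) with $\kappa=0$, the function $w$ is critical by parity. Lemma \ref{l:long} gives
\begin{equation}\label{flatS}
S_e=k^2\big(s_e+k^2b_e(k)\big),\qquad S_o=k^2\big(s_o+k^2b_o(k)\big),\qquad s_e=c_e\Phi_{TT},\quad s_o=c_o\Phi_T .
\end{equation}
Here $c_e,c_o>0$ and the holomorphic functions $b_e,b_o$ depend continuously on the parameters.

Apply Lemma \ref{l:long} to $\mathcal J$. Because $J'J''\neq0$, the two small eigenvalues of $\cL(k)$ vanish to exactly second order at $k=0$. At the base state $S_e$ and $S_o$ are comparable to their squares. Hence, for small $k_0$ and parameters near the base state,
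\[
b_e(k),\,b_o(k)\ge c>0\qquad\text{for real }|k|\le k_0 .
\]
The theorem now follows from \eqref{Phi} and \eqref{flatS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
\emph{Step 1: a criterion.} At the base state (B), the functions $\rme^{\pm2\pi\rmi x}\psi_0$ and $U_0'$ are eigenfunctions of $-\cL(k)$, with eigenvalues $(k^2\pm4\pi k)/T_0^2$ and $k^2/T_0^2$. So there $\det S_e$ and $S_o$ vanish to exactly fourth order. At a nearby critical point with $\rho>0$, Lemma \ref{l:long} gives
\[
\det S_e=k^2\big(d_0+k^2d_1(k)\big),\qquad S_o=k^2\big(c_o\Phi_T+k^2b_o(k)\big),
\]
with $d_1,b_o\ge c>0$ on $[-k_0,k_0]$.

Since $\Phi$ is even in $\rho$, it is a smooth function of $X=\rho^2$. At a critical point $d_0$ has the sign of
\[
\mathcal D=\Phi_{XX}\Phi_{TT}-\Phi_{XT}^2 .
\]
If $\mathcal D<0$, the equilibrium is unstable, already to perturbations even in $y$. If $\mathcal D>0$, then $S_e(k)>0$ for $0<|k|\le k_0$, by continuity from $k_0$. If also $\Phi_{TT}>0$, then $\Phi_{\rho\rho}>0$ and the equilibrium is stable to such perturbations. In that case it is stable if $\Phi_T>0$ and unstable if $\Phi_T<0$.

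\emph{Step 2: the reduced energy.} At $\eps=0$, the function $\Phi\ge0$ vanishes for $X=0$ and for $T=\tau(X)$. It equals $\frac14TX(\lambda_0-4\pi^2/T^2)^2+O(X^2)$. Hence, with $\delta=T-\tau(X)$,
\[
\Phi=X\,b(X,T)\,\delta^2+\eps h(X,T,\eps),\qquad b_0:=b(0,T_0)=\lambda_0^2/T_0,
\]
with $b$ and $h$ smooth. We need three properties of $h$.
\begin{itemize}
\item For $X=0$ the solution does not depend on $x$, so $\Phi$ is linear in $T$. Thus $h_{TT}=O(X)$.
\item As in \eqref{Phi}, $h(X,\tau(X),0)$ is the cell energy $e$ of the chain of amplitude $\sqrt X$.
\item At the bilayer equilibrium $\Delta w-f_\eps(w)=\eps(v_0+\mathrm{const})+O(\eps^2)$, and the Hessian has the eigenvalue $-4\lambda_0^2\alpha_0\eps+O(\eps^2)$ on the mode $\psi_0\cos2\pi x$ of period $T_0$. Thus $h_X(0,T_0,0)=-\alpha$, where $\alpha=T_0\lambda_0^2\alpha_0\ne0$.
\end{itemize}
Below, $o(1)$ refers to $(X,\delta,\eps)\to0$. The equation $\Phi_X=0$ reads
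\begin{equation}\label{crit}
(1+o(1))\,\delta^2-2(1+o(1))\,\tau'X\delta=\eps\big(\alpha/b_0+o(1)\big).
\end{equation}
In particular $\eps=o(|\delta|)$. Evaluate $\nabla^2\Phi$ on the vectors $\nu=(1,\tau'(X))$ and $(0,1)$ of the $(X,T)$ plane:
\[
\Phi_{\nu\nu}=\eps h_{\nu\nu}-2b\tau''X\delta+O(\delta^2),\qquad \Phi_{\nu T}=2b_0\delta(1+o(1)),\qquad \Phi_{TT}=2b_0X(1+o(1)).
\]
Therefore
\begin{equation}\label{D}
\mathcal D=2b_0X(1+o(1))\big(\eps h_{\nu\nu}-2b\tau''X\delta\big)-4b_0^2\delta^2(1+o(1)).
\end{equation}

\emph{Step 3: part (i).} Suppose $\mathcal D\ge0$. Then $\delta^2\le CX(\eps+X|\delta|)$, so the term $\delta^2$ in \eqref{crit} is $o(\eps+X|\delta|)$. Hence $\eps\le CX|\delta|$. This in turn gives $\delta^2\le CX^2|\delta|$. So $|\delta|\le CX^2$ and $\eps\le CX^3=C\rho^6$, which proves (i).

\emph{Step 4: part (ii).} If $\tau'(0)\neq0$ and $\mathcal D\ge0$, the same reasoning gives
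\begin{equation}\label{delta}
\delta=-\frac{\eps\alpha}{2b_0\tau'(0)X}\,(1+o(1)).
\end{equation}
Conversely, let $X^3\ge c\eps$ and let $C$ be large. On the interval $|\delta|\le C\eps/X$, the function $\Phi_X$ changes sign and $\Phi_{XT}=-2b_0\tau'(0)X(1+o(1))$. So there is exactly one critical point in this interval, and it obeys \eqref{delta}.

Differentiating $e(\tau(X))=h(X,\tau(X),0)$ at $X=0$ gives
\[
e'(T_0)=h_T-\alpha/\tau',\qquad \tau'^2e''(T_0)=h_{\nu\nu}+\alpha\tau''/\tau' .
\]
Inserting \eqref{delta} into \eqref{D} and into $\Phi_T$, we find
\[
\mathcal D=2b_0\tau'(0)^2\eps X\big(e''(T_0)+o(1)\big)-\frac{\eps^2\alpha^2(1+o(1))}{\tau'(0)^2X^2},\qquad \Phi_T=\eps\big(e'(T_0)+o(1)\big).
\]
The two terms of $\mathcal D$ balance at $X=\rho_*^2(1+o(1))$. Since $\Phi_{TT}>0$, Step 1 completes the proof.
\end{proof}

\section{Stability of the Circular Pearled Bilayer}

We work near the base state (C), under the hypotheses of Theorem \ref{t:ring}. In \eqref{metric} choose
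\[
\theta=2\pi/N,\qquad \ell=(\log N)^2,\qquad \kappa=\theta\ell/T .
\]
Then $\kappa^2=o(\eps)$ and $\eps\ge N^{-2}$. For $|y|\le2\ell$ we have $a=T+\theta y$. The coordinates $r=a/\theta$, $\varphi=\theta x$ therefore map this part of the $N$-fold cover $\Sigma_N$ of $\Sigma$ isometrically onto an annulus about the circle of radius $R=T/\theta$.

We call a quantity \emph{negligible}, and write $\approx0$, if it is $O(N^{-p})$ for every $p$. Since $w$ decays exponentially, all contributions from $|y|\ge\ell$ are negligible. We first solve the problem on $\Sigma_N$, and then pass to the plane.

\subsection{Selection of the radius}

\begin{Lemma}\label{l:radius}
There is $T=T_*+o(1)$ for which $w$ is a critical point of $E$. For this $T$,
\[
S(0)=\operatorname{diag}(0,s),\qquad s=\theta^2\eps\big(c\,e''(T_*)+o(1)\big),\quad c>0 .
\]
\end{Lemma}

\begin{proof}
Regard $a=T+\theta\ell\chi(y/\ell)$ and $w$ as functions of $T$, with $\theta$ and $\ell$ fixed, and let $\tilde\Phi(T)=E(w)$. Because $\Phi$ is even in $\kappa$, the expansion \eqref{Phi} and its derivatives hold for $\tilde\Phi$ as well.

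We have $E'(w)=\Lambda(T)P_y$ for a multiplier $\Lambda$. Write $\delta_a$ for the variation with respect to the function $a$. Since the constraint does not depend on $T$, we have $\tilde\Phi'=\delta_aE[1]$. Translating $a$ and $w$ together in $y$ leaves $E$ unchanged, so $\delta_aE[a']+\Lambda p=0$, where $p=P_yw_y=1+o(1)$. As $a'=\theta$ for $|y|\le2\ell$,
\begin{equation}\label{poho}
p\Lambda\approx-\theta\tilde\Phi'(T)=-\theta\eps\big(e'(T)+o(1)\big).
\end{equation}
The negligible error has a negligible $T$-derivative. Since $e'$ changes sign at $T_*$, the multiplier vanishes at some $T=T_*+o(1)$.

At this $T$, the function $w_x$ is a null vector of $Q_0$, and $S(0)$ is diagonal by parity in $x$. Differentiate $E'(w)=\Lambda P_y$ in $T$, and also under translation in $y$:
\[
E''w_T+\delta_aE'[1]=\Lambda'P_y,\qquad E''w_y+\delta_aE'[a']=0 .
\]
Hence $E''(w_y-\theta w_T)\approx-\theta\Lambda'P_y$, while $P(w_y-\theta w_T)=(0,p)$. By \eqref{schur} and \eqref{poho}, $s\approx-\theta\Lambda'/p\approx\theta^2\tilde\Phi''/p^2$.
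\end{proof}

From now on $T$ has this value.

\subsection{Factorization of the dispersion relation}

Translations of the plane give a null vector at $k=\theta$. The next lemma shows that the corresponding zero is double.

\begin{Lemma}\label{l:double}
There is a unit vector $c_1$ with $S(\theta)c_1\approx0$ and $S'(\theta)[c_1]\approx0$. Consequently $D(\pm\theta)\approx0$ and $D'(\pm\theta)\approx0$.
\end{Lemma}

\begin{proof}
Let $Y=Z_y+\rmi Z_x/a$, with first component $\phi$. On the annulus, $\rme^{\rmi\theta x}Y=Z_1+\rmi Z_2$, where the subscripts denote Cartesian derivatives. This function solves the linearized equation there, so $Q_\theta(\phi,\cdot)\approx0$. Also $|P\phi|\ge c$. Put $c_1=P\phi/|P\phi|$. By \eqref{schur}, $\phi^\perp\approx0$ and $S(\theta)c_1\approx0$.

The derivative of a stationary value is the derivative of the form at the stationary point. With $\partial_\parallel=a^{-1}\partial_x$ the unit tangential derivative, this gives
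\[
S'(\theta)[P\phi]\approx\partial_k\cQ_k[Y]\big|_{k=\theta}\approx2\int_0^1\!\!\int_{-2\ell}^{2\ell}j\,dy\,dx,\qquad j=Z_1\cdot A\partial_\parallel Z_2-Z_2\cdot A\partial_\parallel Z_1 .
\]
The quantity $j$ does not change if the Cartesian frame is rotated. At a given point take the first axis radial. Then $\partial_\parallel=\partial_2$, and \eqref{system} yields
\begin{equation}\label{flux}
j=Z_1\cdot(\nabla G-AZ_{11})-Z_2\cdot AZ_{12}=\partial_r\big(G(Z)-\tfrac12\nabla Z\cdot A\nabla Z\big).
\end{equation}
So the inner integral is a boundary term at $y=\pm2\ell$, and it is negligible.

In an orthonormal basis that begins with $c_1$, the first row and column of $S(\theta)$ are negligible, and so is the first entry of $S'(\theta)$. Hence $D(\theta)\approx0$ and $D'(\theta)\approx0$. The same holds at $-\theta$ because $D$ is even.
\end{proof}

\begin{Proposition}[dispersion relation]\label{p:factor}
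Let $s_e,b_e,b_o$ be the flat quantities in \eqref{flatS}, for the same $T$ and $\eps$. Uniformly for $|k|\le k_0$,
\[
D(k)\approx k^2(k^2-\theta^2)^2\Big(b_o(k)\big(s_e+k^2b_e(k)\big)+o(\eps)\Big),\qquad s_e=\eps\big(c_ee''(T_*)+o(1)\big).
\]
\end{Proposition}

\begin{proof}
Let $\Pi(k)=k^2(k^2-\theta^2)^2$. Hermite interpolation gives $D=\Pi g+\mathcal R$, where
\[
g(k)=\frac1{2\pi\rmi}\oint_{|z|=2k_0}\frac{D(z)\,dz}{\Pi(z)(z-k)}
\]
and $\mathcal R$ is the polynomial of degree at most five that matches $D$ and $D'$ at $0$ and $\pm\theta$. We have $D(0)=D'(0)=0$, and the other four data are negligible by Lemma \ref{l:double}. The nodes are $2\pi/N$ apart, so $\mathcal R\approx0$.

On the contour, $\Pi(z)=z^6+O(\theta^2)$. Since $D$ is even in $\kappa$, we also have $D=S_eS_o+O(\kappa^2)$ there, with the flat $S_e,S_o$. Both errors are $o(\eps)$. So, up to $o(\eps)$, the function $g$ is the holomorphic part of
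\[
k^{-6}S_eS_o=k^{-2}s_es_o+s_eb_o+s_ob_e+k^2b_eb_o .
\]
Finally, \eqref{Phi} and $T\to T_*$ give $s_o=o(\eps)$ and the stated form of $s_e$.
\end{proof}

\begin{Lemma}\label{l:spec}
If $e''(T_*)>0$, the fourth min-max value of $E''(w)$ on $\Sigma_N$ is at least $cN^{-8}$. If $e''(T_*)<0$, at least $cN\sqrt\eps$ eigenvalues lie below $-cN^{-8}$. In both cases the spectrum on $D_N$-invariant functions avoids $(-cN^{-4},cN^{-4})$.
\end{Lemma}

\begin{proof}
The admissible Bloch parameters are $k=n\theta$, $n\in\Z$. Let $\sigma_1(k)\le\sigma_2(k)$ be the eigenvalues of $S(k)$. They are uniformly bounded and Lipschitz.

Suppose $e''(T_*)>0$, and put $k_1=\theta+N^{-7}$. By Proposition \ref{p:factor},
\[
D(k)\ge c\,\eps\,k^2(k^2-\theta^2)^2\qquad\text{on }[k_1,k_0].
\]
Since $S(k_0)>0$, continuity gives $S(k)>0$ on this interval. Hence $\sigma_1(n\theta)\ge cD(n\theta)\ge c\eps\theta^6\ge cN^{-8}$ for $|n|\ge2$.

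For $n=\pm1$, Lemma \ref{l:double} gives $0<\sigma_1(k_1)\le S(k_1)[c_1]\le CN^{-14}$, while $D(k_1)\ge c\eps\theta^4N^{-14}$. So $\sigma_2(k_1)\ge cN^{-6}$. By the Lipschitz bound, $\sigma_2(\pm\theta)\ge cN^{-6}$. For $n=0$, Lemma \ref{l:radius} gives $\sigma_2(0)\ge cN^{-4}$. By \eqref{schur}, the Hessian is therefore at least $cN^{-8}$ on a subspace of codimension three.

Suppose $e''(T_*)<0$. Then $D(n\theta)\le-cN^{-8}$ for $2\le n\le cN\sqrt\eps$, and so $\sigma_1(n\theta)\le-cN^{-8}$ for these $n$.

On $D_N$-invariant functions, $k=0$ and $S$ reduces to the number $s$ of Lemma \ref{l:radius}. This gives the last claim.
\end{proof}

\subsection{Passage to the plane}\label{ss:plane}

Multiply $w$ by a cutoff in $y$ that equals $1$ for $|y|\le\ell$ and $0$ for $|y|\ge2\ell$. Regard the result $\tilde w$ as a function on $\R^2$, where $y=r-R$. Then $E'(\tilde w)\approx0$ in $H^{-2}$.

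\begin{Lemma}\label{l:transfer}
Let $\mu_j$ and $\tilde\mu_j$ be the min-max values of $E''(w)$ on $\Sigma_N$ and of $E''(\tilde w)$ on $\R^2$. There is $c_0>0$, independent of $N$ and $\eps$, with $\min(\mu_j,c_0)\approx\min(\tilde\mu_j,c_0)$ for $j\le N$. The same holds within the $D_N$-invariant functions.
\end{Lemma}

\begin{proof}
Let $Q$ be either form. Up to an error $o(1)\|\phi\|^2_{H^2}$, it equals $\|(\Delta-\mathcal V)\phi\|^2$, where $|\mathcal V-f_\eps'(0)|\le C\rme^{-c|y|}$ and $f_\eps'(0)>0$. Thus
\[
Q[\phi]\ge3c_0\|\phi\|_{H^2}^2-C\|\phi\|^2_{L^2(|y|\le C)} .
\]
Let $\omega$ be a smoothing of $\min(|y|,\ell)$ with uniformly bounded first and second derivatives. For small $\beta>0$,
\[
\operatorname{Re}Q(\phi,\rme^{2\beta\omega}\phi)=Q[\rme^{\beta\omega}\phi]+O(\beta)\|\rme^{\beta\omega}\phi\|^2_{H^2}.
\]
So an eigenfunction with eigenvalue at most $2c_0$ satisfies $\|\rme^{\beta\omega}\phi\|_{H^2}\le C\|\phi\|_{L^2}$, and is negligible on $|y|\ge\ell$. The same is true of normalized combinations of at most $N$ orthonormal such eigenfunctions. On the common annulus the two forms differ negligibly. Cutting off the eigenfunctions of either problem therefore gives test spaces for the other, and the min-max principle concludes the proof.
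\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ring}]
By Lemmas \ref{l:spec} and \ref{l:transfer}, $E''(\tilde w)$ has an inverse from $H^{-2}$ to $H^2$ of norm $O(N^4)$ on the $D_N$-invariant functions. The residual is negligible, and $E'''$ is bounded near $\tilde w$ uniformly in $N$. The contraction principle gives a $D_N$-invariant equilibrium $w_N$ with $\|w_N-\tilde w\|_{H^2}\approx0$. It has the stated asymptotic form, and is uniformly bounded in $W^{2,\infty}$ by elliptic regularity.

The eigenvalue bounds of Lemma \ref{l:spec} pass to $E''(w_N)$, which proves (ii). In case (i) the fourth min-max value is at least $cN^{-8}$. The two translations and the rotation provide three independent exact null vectors, since $w_N$ is not radial. They therefore span the kernel, and there is no negative eigenvalue. G\aa rding's inequality upgrades the gap from $L^2$ to $H^2$. Lemma \ref{l:nonlin} now applies with $\lambda=cN^{-8}$.
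\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ext}]
(i) Add $dz^2$ to \eqref{metric} and $U_z$ to the basis, and take $w$ even in $z$. Then $S$ is the direct sum of the previous $2\times2$ block and a scalar $S_z$, which is even in $k$. Lemma \ref{l:long} holds for $w_z$ as for $w_y$. In \eqref{flux} there appear the additional terms $\partial_r(Z_z\cdot AZ_z)-\partial_z(Z_1\cdot AZ_z)$, whose integral is negligible. The $2\times2$ block is therefore treated exactly as before.

Vertical translation gives $S_z(0)=0$. Rotations about horizontal axes give the approximate null vector
\[
\frac aTw_z-\frac\theta Tz\Big(w_y+\frac\rmi aw_x\Big)
\]
of $Q_\theta$, so $S_z(\pm\theta)\approx0$. In the flat case $S_z=k^2(s_z+k^2b_z(k))$ with $b_z\ge c$. Dividing as in Proposition \ref{p:factor},
\[
S_z(k)\approx k^2(k^2-\theta^2)\big(b_z(k)+o(1)\big).
\]
Hence $S_z(n\theta)\ge cN^{-4}$ for $|n|\ge2$. When $e''(T_*)>0$, the seventh min-max value is thus at least $cN^{-8}$, and the rigid motions of $\R^3$ supply six null vectors. The $D_N$-invariant class is taken to include evenness in $z$. Lemma \ref{l:transfer} and the rest of the proof are unchanged.

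(ii) Lemma \ref{l:transfer} holds with $\Omega$ in place of the whole space, with the same proof. The tangent vectors to the compact set $\cO$ are null vectors of $E''(\tilde w)$ up to negligible errors, and the next min-max value is at least $cN^{-8}$. As in \eqref{taylor}, for $d(w)\le cN^{-8}$ and up to negligible errors,
\[
cN^{-8}d(w)^2\le E(w)-E(\tilde w)\le Cd(w)^2 .
\]
This traps the flow. It also shows that the minimum of $E$ over the weakly compact set $\{d\le cN^{-8}\}$ is attained in the interior.
\end{proof}

\section{Appendix}

We prove Theorem \ref{t:quartic}. Write $H=J'$. It is the conserved quantity
\begin{equation}\label{H}
H=\int_\R\tfrac12(U_y^2-U_x^2)+F(U)\,dy,
\end{equation}
where $x$ is again the physical variable and the integral is independent of $x$. In $\R^3$ one adds $\frac12U_z^2$ and integrates in $z$ as well.

\subsection{Chains of Morse index one}

\begin{Lemma}\label{l:index}
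Let $U$ be a chain with $U_y\neq0$ for $y>0$, and in $\R^3$ also $U_z\ne0$ for $z>0$. Suppose that, on the periodic functions even in all variables, $-\cL$ is invertible and has exactly one negative eigenvalue. Then $U$ is regular and $J'>0$.
\end{Lemma}

\begin{proof}
Consider $-\cL$ on functions with $\phi(x+T)=\rme^{\rmi k}\phi(x)$. If $\phi$ is odd in $y$, its form equals $\int U_y^2|\nabla(\phi/U_y)|^2$. This vanishes only for $k=0$ and $\phi\propto U_y$. By the Poincar\'e inequality in $x$, the lowest eigenvalue is at least $ck^2$ for small $k$. Functions odd in $z$ are treated in the same way.

Now let $\phi$ be even in the transverse variables. Neumann bracketing at $x=0$ and $x=T/2$ shows that the third min-max value is positive. The form vanishes on the two-dimensional space of functions equal to $c_1U_x$ on $(0,T/2)$ and $c_2U_x$ on $(T/2,T)$. So the second eigenvalue is nonpositive. If it is zero, one of these functions is an eigenfunction, and hence is $C^1$. By unique continuation $U_{xx}\not\equiv0$ on both lines, so $c_1=c_2$ and $k=0$. For the same reason the first eigenvalue is negative. This proves the kernel condition, and Lemma \ref{l:long} gives $J'>0$.

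Let $\psi=\partial_TU_T$. Then $\psi_x=0$ at $x=0$ and $\psi_x=-\frac12U_{xx}$ at $x=T/2$. Differentiating \eqref{H} shows that $J''=\int U_{xx}\psi$ on either line. Let $B$ be the Neumann form of $-\cL$ on $0<x<T/2$. Green's formula gives
\[
B[U_x]=0,\qquad B(\psi,U_x)=0,\qquad B[\psi]=-\tfrac12J'' .
\]
The functions $\psi$ and $U_x$ are independent. A non-degenerate form of index one cannot vanish on a plane, so $J''\neq0$.
\end{proof}

A rescaling of $w$ and of space brings the quartic well to the form
\begin{equation}\label{nu}
f(w)=w-w^2+\nu w^3,\qquad \nu=\frac{1+m}{(2+m)^2}\in\big(0,\tfrac29\big).
\end{equation}
It multiplies $T$, $J$ and $M$ by positive constants.

\begin{proof}[Proof of Theorem \ref{t:quartic}(i)]
For $0<\nu<\frac29$ and $d\ge2$, equation \eqref{chain} has a unique positive radial decaying solution $U_\infty$ in $\R^d$, and the kernel of its linearization consists of the translations \cite[Theorem 2]{LR}. It is obtained by minimization under a single constraint \cite{BL,BGK}, so its Morse index is one.

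For large $T$, the sum of the translates of $U_\infty$ along $T\Z$ solves \eqref{chain} up to $O(\rme^{-cT})$. By localization, its linearization on even periodic functions is uniformly invertible, with one negative eigenvalue. As in \cite{Da}, the implicit function theorem gives a smooth family of chains $U_T$ within $O(\rme^{-cT})$ of this sum. On periodic functions odd in $y$, localization also shows that $-\cL$ has just one eigenvalue below a fixed positive constant. This eigenvalue is $0$, so $U_y$ is a ground state and has one sign for $y>0$. The same applies to $U_z$.

By Lemma \ref{l:index}, these chains are regular and $H>0$. Evaluating \eqref{H} at $x=T/2$ gives $H=O(\rme^{-cT})$. Hence $\beta(T)=-TH'/H$ is unbounded above, and there is $T_*$ with $\beta(T_*)>1$ and $\beta'(T_*)>0$.

In dimension $d$ the dilation identities give $e=-\big(\eta_1+\frac{d-2}2\eta_d\big)J+\frac12\eta_dTH-\gamma M$. For $\gamma=0$,
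\[
e'=-H\big(\eta_1+\tfrac12\eta_d(\beta+d-3)\big).
\]
Take any $\eta_1>0$, and $\eta_d=-2\eta_1/(\beta(T_*)+d-3)<0$. Then $e'(T_*)=0$ and $e''(T_*)=-\frac12\eta_dH\beta'>0$. A non-degenerate minimum persists when $(\eta_1,\eta_2,\gamma)$ is perturbed.
\end{proof}

\subsection{Chains near the bilayer}

Here $d=2$, and we allow $\nu=0$ in \eqref{nu}. Along Dancer's branch, $T$, $H$ and $M$ are analytic in $(X,\nu)$ near $\{0\}\times[0,\frac29)$. Set
\[
\mathcal W(X,\nu)=(TH)_XM_{XX}-(TH)_{XX}M_X .
\]

\begin{Lemma}\label{l:quad}
For $\nu=0$ we have $\tau'(0)>0$ and $\mathcal W\not\equiv0$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the direction of bifurcation.} We have $U_0=\frac32\operatorname{sech}^2(y/2)$, $\lambda_0=\frac54$ and $\psi_0\propto\operatorname{sech}^3(y/2)$. The rest of the even spectrum of $\cL_0$ lies in $(-\infty,-\frac34]$. Expanding \eqref{chain} to third order in $\rho$ gives
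\[
\lambda_0-\frac{4\pi^2}{T^2}=X\big\langle\psi_0^2,\Gamma(\cL_0)\psi_0^2\big\rangle+O(X^2),\qquad \Gamma(\lambda)=\frac1\lambda+\frac1{2(\lambda-5)} .
\]
Now $\Gamma(\frac54)=\frac23$, and $\Gamma>-\frac32$ on $(-\infty,-\frac34]$. The fraction of $\|\psi_0^2\|^2$ carried by $\psi_0$ is
\[
\frac{(\int\operatorname{sech}^9)^2}{\int\operatorname{sech}^6\int\operatorname{sech}^{12}}=\frac{(35\pi/128)^2}{(16/15)(512/693)}>0.9 .
\]
So the coefficient of $X$ is positive, and $\tau'(0)>0$.

\emph{Step 2: a power law.} Testing $\Delta U=U-U^2$ with $1$ and with $U$, and using $TH=2\int F(U)$, gives $M=4J+TH$. If $\mathcal W\equiv0$, then $(TH)'$ is a constant multiple of $H$. Since $H(T_0)=\int U_0'^2>0$, it follows that
\begin{equation}\label{power}
HT^{p}=\mathrm{const}>0
\end{equation}
along the local branch, for some real $p$. We continue the branch to reach a contradiction.

\emph{Step 3: a priori bounds.} Every nonzero even periodic solution in $H^2$ is positive, since $U=(1-\Delta)^{-1}U^2$, and has $\max U\ge1$. By moving planes \cite{GNN}, $U_y<0$ for $y>0$. These solutions are bounded independently of $T$. Otherwise a blow-up would give a bounded positive solution of $-\Delta U=U^2$ in $\R^2$, and bounded superharmonic functions in the plane are constant.

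On an open subset of $\R^2$ where a derivative of $U$ does not vanish, $-\cL\ge0$. Testing with $U\zeta^3$, for a cutoff $\zeta$ on a disc of radius $r$ in that set, gives $\int U^3\zeta^6\le9\int U^2\zeta^4|\nabla\zeta|^2$. By H\"older's inequality $\int U^3\zeta^6\le Cr^{-4}$. In view of the gradient bounds, $U\le\frac12$ at the center once $r\ge r_0$.

Where $U\le\frac12$ we have $\Delta U\ge U/2$. So $U\le C\rme^{-c|y|}$, and the solutions form a compact set when $T$ ranges over a compact subset of $(0,\infty)$. If moreover $U_x<0$ for $0<x<T/2$, then $U\le\frac12$ for $r_0\le x\le T-r_0$ when $T$ is large. A barrier and \eqref{H} at $x=T/2$ then give $H=O(\rme^{-cT})$.

\emph{Step 4: continuation.} We use \cite[Theorem 9.1.1]{BT}, with parameter $\log T$. It applies to an analytic equation whose linearizations are Fredholm of index zero and whose closed bounded sets of solutions are compact, at a transversal bifurcation from a simple eigenvalue along which the parameter is not constant. It extends the local branch to a continuous curve, parameterized by $s\ge0$, which has a local analytic reparameterization at each point. The curve is unbounded, or else it is a closed loop through the bifurcation point. If it meets itself at a point where the linearization is invertible, then it is a loop, and the two values of $s$ differ by a multiple of its period. By analyticity, \eqref{power} holds along the whole curve.

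For small $s>0$, zero is the lowest eigenvalue of $-\cL$ on functions odd in $x$, with eigenfunction $U_x$. A lowest eigenvalue is simple and continuous, so this persists as long as $U_x\not\equiv0$. Until then $U_x<0$ for $0<x<T/2$.

Suppose that $U_x\equiv0$ for a first $s_*>0$. There $U=U_0$, and the eigenvalue condition forces $T=T_0$. Just before $s_*$ the curve then runs along its own initial arc, where the linearization is invertible because $\tau'\neq0$. So it is a loop of period less than $s_*$, which contradicts the choice of $s_*$.

The curve is therefore unbounded, with $U_x<0$ for $0<x<T/2$ throughout. The eigenvalue condition gives $4\pi^2/T^2\le2\max U$, so $T$ is bounded below. By Step 3, $T$ is unbounded above and $H=O(\rme^{-cT})$. This contradicts \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quartic}(ii) and (iii)]
By Lemma \ref{l:quad} and analyticity, $\tau'(0)\ne0$ and $\mathcal W(\cdot,\nu)\not\equiv0$ for all $\nu$ outside a discrete closed subset of $[0,\frac29)$ that does not contain $0$. Fix such a $\nu$. Then $\tau'\neq0$ and $\mathcal W\ne0$ for all small $X>0$.

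To prove regularity, apply Section \ref{ss:red} to $\mathcal J$ at the base state (B). There $\det S_e$ and $S_o$ vanish to exactly second order. At nearby chains they vanish at $k=0$ and are even in $k$. So they equal $k^2$ times functions with no zero on $[-k_0,k_0]$, and $\cL(k)$ is invertible for $0<|k|\le\pi$. Lemma \ref{l:long} gives $J'=\Phi_T\ne0$ and $\det\nabla^2\Phi\neq0$.

For $\mathcal J$ we have $\Phi_{XT}=-\lambda_0/2+o(1)$, and $\Phi_X=0$ on $T=\tau(X)$. Hence $\Phi_{XX}=-\tau'\Phi_{XT}\ne0$. By \eqref{detB}, the kernel at $k=0$ is spanned by $U_x$ and $U_y$. Also $J''=\det\nabla^2\Phi/\Phi_{XX}\ne0$, the Hessian being taken in $(X,T)$. So the chain is regular.

By \eqref{e}, the forms $\eta_1,e',e''$ are independent exactly when $(TH)'M''-(TH)''M'\neq0$. This quantity is $\mathcal W/\tau'^3$, which proves (ii).

For large $m$ we have $\tau'(0)>0$, so $J''(T_0)=-\lambda_0/(2\tau'(0))<0$. By \eqref{e}, $e''(T_0)>0$ when $\eta_1>0$ and $\eta_d,\gamma$ are small. From the proof of Theorem \ref{t:small}, $\alpha=\tau'(0)\big(e(T_0)/T_0-e'(T_0)\big)$. The coefficient of $\eta_d$ in this linear form is $-\frac12\tau'(0)T_0J''(T_0)\neq0$. So $\alpha_0\ne0$ off a hyperplane, which proves (iii).
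\end{proof}

\end{document}
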